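\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Rem}[Theo]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\qp}{\Q_p}
\newcommand{\zp}{\Z_p}
\newcommand{\Qbar}{\bar\Q}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Hecke}{\mathbf T}
\newcommand{\Sat}{\widetilde{\mathbf T}}
\newcommand{\Tbar}{\overline T}
\newcommand{\mgot}{\mathfrak m}
\newcommand{\aid}{\mathfrak a}
\newcommand{\qid}{\mathfrak q}
\newcommand{\z}{\mathbf z}
\newcommand{\HH}{\mathbf H}
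\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\RGamma}{\mathrm R\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{\Lambda_{(p)}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\carac}{char}
\DeclareMathOperator{\length}{length}

\title{Tame norms and the Equivariant Tamagawa Number Conjecture\\ with coefficients in the Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fouquet's inclusion in the Equivariant Tamagawa Number Conjecture for modular motives with coefficients in Hecke algebras. We deform Kato's classes along tamely ramified cyclotomic extensions until the matrix which computes Galois cohomology becomes generic. Integrality at $p$ then follows from Cramer's rule, whatever the singularities of the Hecke algebra. The argument uses no deformation rings, no level-raising and no big image hypothesis.
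\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
\paragraph{The main conjecture for one newform}
Let $p$ be an odd prime. Let $\Lambda\simeq\zp[[X]]$ be any one of the $p-1$ local factors of $\zp[[\Gal(\Q(\mu_{p^\infty})/\Q)]]$, and let $\Qcal$ be its field of fractions. Let $g$ be a newform of weight $k\geq2$ with coefficients in a $p$-adic integer ring $\Ocal_g$. In \cite{Kato}, Kato constructs a zeta morphism $\z_g$ with values in the Iwasawa cohomology of $g$. It encodes the critical $L$-values of the complex conjugate form $g^*$. The determinant of Iwasawa cohomology supplies a second, purely algebraic, class. The ratio of the two is an element $a_g$ of $\Ocal_g\otimes\Qcal$. The main conjecture predicts that $a_g$ is a unit of $\Ocal_g\otimes\Lambda$, and the method of Euler systems aims to show that it belongs to this ring.

\paragraph{Coefficients in the Hecke algebra}
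Now let $g$ run through the newforms occurring in a reduced local Hecke algebra $\Hecke\subset\prod_g\Ocal_g$. The Equivariant Tamagawa Number Conjecture (ETNC) predicts that $a=(a_g)_g$ is a unit of $\Hecke\otimes\Lambda$. The main theorem of Fouquet's paper \cite{Fou14} is that $a$ belongs to $\Hecke\otimes\Lambda$. This is a system of congruences between the $a_g$, so it cannot be checked one form at a time. Fouquet's strategy, developed further in \cite{Fou16,Fou25}, is to replace $\Hecke$ by a regular ring through Taylor--Wiles patching, to change level through Ihara's lemma, and to avoid trivial zeros by moving in a Hida family. We show that one can work directly over $\Hecke$.

\subsection{Main results}\label{SubMain}
Fix $k\geq2$, a level $N\geq4$ which may be divisible by $p$, and a finite set of primes $\Sigma\supset\{\ell\mid Np\}$. (A smaller level may be replaced by $Np^2$.) Let $H$ be the torsion-free quotient of the weight $k$ \'etale cohomology of $Y_1(N)$ localized at a maximal ideal of the Hecke algebra. \emph{We assume that the residual representation $\bar\rho$ attached to this ideal is absolutely irreducible.} Let $\Hecke\subset\End H$ be a reduced $\zp$-algebra of Hecke operators which contains $T(\ell)$ and $\langle\ell\rangle$ for $\ell\notin\Sigma$. Let $T$ be the deformation of $\bar\rho$ over $\Hecke$. Put $R=\Hecke\otimes\Lambda$ and
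\[
\Delta(T)=\Det_R^{-1}\RGamma(G_\Sigma,T\otimes\Lambda)\otimes_{\Hecke}\Hom_{\Hecke}(T^\eps,\Hecke),
\]
where $T^\eps$ is the eigenspace of complex conjugation selected by $\Lambda$. Finally put
\[
\Sat=\{t\in\Hecke[1/p]\mid tH\subset H\}.
\]

\begin{Theo}\label{TheoMain}
There is a basis $\z(T)$ of $\Delta(T)\otimes_\Lambda\Qcal$ whose component at each newform $g$ of $\Hecke$ is Kato's zeta morphism with the Euler factors at $\Sigma$ removed. It has the following properties.
\begin{enumerate}
\item For each such $g$, each $1\leq s\leq k-1$ and each Dirichlet character $\psi$ of large enough $p$-power conductor such that $(s,\psi)$ is a point of $\Lambda$, a specified period morphism sends $\z(T)$ to $L_{\{p\}}(g^*,\psi,s)$.
\item The element $\z(T)$ belongs to $\Sat\cdot\Delta(T)$. In particular, if $H$ is free over $\Hecke$, then
\[
R\cdot\z(T)\subset\Delta(T).
\]
\end{enumerate}
\end{Theo}

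\begin{Theo}\label{TheoVariants}
When $H$ is free over $\Hecke$, the inclusion also holds for the fundamental line defined by cohomology with compact support outside $p$, and for the primitive fundamental line of each irreducible component. All these statements remain true for a local factor of Hida's ordinary Hecke algebra over which the ordinary cohomology is free of rank two.
\end{Theo}

The lines in theorem \ref{TheoVariants} are defined in subsection \ref{SubVariants}. Together, the two theorems give \cite[Theorem 1.1]{Fou14} and its precise form \cite[Theorem 4.1]{Fou14}. Three comments will help with the comparison.

First, freeness of $H$ is built into the statement of Fouquet's theorem. He quotes it from the Taylor--Wiles method \cite{Wiles,TW,Diamond}, defines his Galois representation to be $H$, and includes the determinant of $H^+$ in the fundamental line. Our proof does not use freeness, except to identify $\Sat$ with $\Hecke$. When $H$ is not free, his line is not defined, and we claim the inclusion only over $\Sat$ (see however remark \ref{RemNakamura}).

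Second, he works with the inverse line. His Conjecture 4.7 asks that the trivialization given by the zeta element send $\Delta(T)^{-1}$ into $R$, which is our inclusion.

Third, his choice of a Tate twist corresponds to our choice of the factor $\Lambda$. Every pair $(s,\psi)$ is a point of exactly one factor.

\begin{Cor}\label{CorMain}
Let $g$ be a newform of $\Hecke$, and let $\HH^i$ be the Iwasawa cohomology over $\Z[1/p]$ of a lattice in its Galois representation. Then $\carac\HH^2$ divides $\carac(\HH^1/\z_g)$. If $H$ is free over $\Hecke$ and equality holds for one $g$, then $\z(T)$ is a basis of $\Delta(T)$ and equality holds for all $g$.
\end{Cor}

\subsection{Outline of the proofs}
\paragraph{Cramer's rule and tame norms}
Iwasawa cohomology is computed by an $n\times(n+1)$ matrix $M$ over $R$. The determinant class is the vector $v$ of maximal minors of $M$, and we must show that Kato's class is a multiple of $v$. If two of the minors form a regular sequence, then by Cramer's rule \emph{every} element of $\ker M$ is a multiple of $v$.

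We reduce to this case by deforming $M$. Kato's class is a norm from the $p$-extensions of conductor $\ell_1\cdots\ell_r$ as soon as the Euler factors at the $\ell_i$ are units. Letting the $\ell_i$ tend $p$-adically to $1$ deforms both $M$ and the class over $R[[Y_1,\dots,Y_r]]$. By Chebotarev's theorem, we can make the linear part of the deformation generic at the prime $p$ of $\Lambda$. This proves integrality at $p$.

\paragraph{The other primes}
After inverting $p$, the Hecke algebra is a product of fields and no congruences remain. There we quote Kato's divisibility for a single form. It has an error term at trivial zeros, which we remove by twisting with one more auxiliary prime. Besides Kato's results, recalled in subsection \ref{SubKato}, the proof uses only standard facts about modular forms and Galois cohomology.

\paragraph{Earlier work}
The use of tame variables and of Frobenius commutators in place of Kolyvagin derivatives is not ours. Xu \cite{Xu} proves with it that a tame norm is divisible by the determinant class over the discrete valuation ring $\Ocal\otimes\Lp$, in any rank and over any number field. He builds on work of Fan and Wan \cite{FW} and on a manuscript of OpenAI \cite{OpenAI}, both of which we cite from his account, and he leaves more general coefficient rings to future work. Our proposition \ref{PropPrimes} is a version of \cite[Section 4]{Xu}, proved here in full. What we add is lemma \ref{LemCramer}: with two variables and a regular sequence, the divisibility holds over any local ring and with coefficients in any finite module. The passage to the limit is the compactness argument of \cite{TW,Diamond}.

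Over Gorenstein rings, Euler systems are related to determinants through Kolyvagin and Stark systems by Burns, Sakamoto and Sano \cite{BSS} and by Bullach and Burns \cite{BB}. Sakamoto and Kurihara \cite[Lemma 3.6]{SK} use tame variables to remove the local error term at $p$; proposition \ref{PropOneForm} uses the same principle at finite level. Zeta morphisms over Hecke algebras were constructed from Manin symbols by Fukaya and Kato \cite{FKS}, and over universal deformation rings by Nakamura \cite{Nak} and by Colmez and Wang \cite{CW}, through the $p$-adic Langlands correspondence. We borrow the use of Manin symbols but need none of these constructions, because integrality of the zeta morphism comes out of the proof.

\paragraph{Discussion of the hypotheses}
In \cite{Fou14}, $\bar\rho$ is assumed to be absolutely irreducible over $\Q(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$, to be nearly ordinary or flat at $p$, and to have unipotent ramification at an auxiliary prime. Our argument needs only absolute irreducibility over $\Q$. It treats the ordinary and non-ordinary cases together.

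\section{Notations}
\paragraph{General notations}
We fix an isomorphism $\Qbar_p\simeq\C$. For a finite set of primes $S$, the group $G_S$ is the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. We write $\Fr_\ell$ for an arithmetic Frobenius, $I_\ell$ for inertia, and $\sigma_c$ for the automorphism $\zeta\mapsto\zeta^c$ of a cyclotomic field. The sign $\eps$ is the image of $-\sigma_{-1}$ in $\Lambda$. Unadorned tensor products are over $\zp$. We write $\Lp$ for the localization of $\Lambda$ at $p\Lambda$, so that
\[
\Lambda=\Lp\cap\Lambda[1/p].
\]
For a finite set $L$ of primes different from $p$, let $\Gamma_L$ be the maximal $p$-quotient of $\prod_{\ell\in L}(\Z/\ell)^\times$, seen as a quotient of $G_\Q$. The group $G_\Q$ acts on $\Lambda$ and on $\zp[\Gamma_L]$ through the inverses of the tautological characters. We put $P_\Iw=P\hat\otimes\Lambda$ for a compact module $P$, and $P[1/p]_\Iw=P_\Iw[1/p]$. By Shapiro's lemma, the cohomology of $P_\Iw[\Gamma_L]$ is Iwasawa cohomology over the field cut out by $\Gamma_L$, and augmentation induces corestriction. If $\chi$ is a character of $\Gamma_L$, the \emph{$\chi$-component} of an element or of a class is its image under $\sigma\mapsto\chi(\sigma)^{-1}$.

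\subsection{Modular curves and their cohomology}
Let $V(N)$ be the first \'etale cohomology group of $Y_1(N)_{\Qbar}$ with coefficients in the $(k-2)$-th symmetric power of the relative $H^1(-,\zp)$ of the universal elliptic curve. This is the module $V_{k,\zp}(Y_1(N))$ of \cite{Kato}. For a newform $g$, let $V_g$ be the two-dimensional representation attached to $g$ in \cite[Section 8.3]{Kato}. Its field of coefficients $E$ is a finite extension of $\qp$, with ring of integers $\Ocal$, which we enlarge when convenient.

The $V_g$ are absolutely irreducible and pairwise non-isomorphic, and Eisenstein cohomology has only one-dimensional constituents. So, by the theory of newforms, every $G_\Q$-equivariant map $V(N)\to V_g$ is a linear combination of maps induced by degeneracy morphisms. In particular it commutes with the Hecke operators outside $\Sigma$.

\subsection{Galois representations}\label{SubGalois}
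A \emph{family} is a pair $(A,T)$ with the following properties. The ring $A$ is complete local noetherian, with maximal ideal $\mgot$ and finite residue field $\F$ of characteristic $p$. The $A$-module $T$ is free of rank two, with a continuous odd action of $G_\Sigma$. The reduction $\Tbar=T/\mgot T$ is absolutely irreducible. The family is \emph{modular} if $A$ is reduced and finite flat over $\zp$, and each specialization of $T$ to $\Qbar_p$ is isomorphic to $V_g$ for a newform $g$ of weight $k$.

By \cite{Carayol}, the algebra $\Hecke$ of subsection \ref{SubMain} carries a modular family $T$, and
\begin{equation}\label{EqJ}
H\simeq T\otimes_{\Hecke}J
\end{equation}
for a faithful $\Hecke$-module $J$ which is finite free over $\zp$. To see \eqref{EqJ}, note that $\Hecke[G_\Q]\to\End_{\Hecke}T$ is onto, by Burnside's theorem and Nakayama's lemma. Its kernel kills $H$, because $H\otimes\Qbar_p$ is a sum of specializations of $T$. So $H$ is a module over the matrix algebra $\End_{\Hecke}T$. It follows that $\Sat$ is the stabilizer of $J$ in $\Hecke[1/p]$.

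\section{The ETNC for modular motives}
\subsection{Galois cohomology and the determinant functor}\label{SubDet}
Let $(A,T)$ be a family. The complex $\RGamma(G_\Sigma,T_\Iw)$ is perfect over $A_\Iw$, and its formation commutes with derived tensor product with finite modules (see \cite[Chapters 3 and 4]{Nek} and \cite[1.6.5]{FK}). Modulo the maximal ideal its cohomology lies in degrees $1$ and $2$, and $h^1-h^2=1$ by the Euler characteristic formula. It is therefore represented by a complex
\begin{equation}\label{EqModel}
A_\Iw^{\,n+1}\overset{M}{\longrightarrow}A_\Iw^{\,n}
\end{equation}
in degrees $1$ and $2$, where $M$ has entries in the maximal ideal. This \emph{minimal model} is unique up to isomorphism. For a finite $A_\Iw$-module $P$, the map $M:P^{n+1}\to P^n$ computes the cohomology of $T\otimes_AP$.

For an $n\times(n+1)$ matrix $M$ over any commutative ring, let $v(M)=(v_0,\dots,v_n)$, where $(-1)^iv_i$ is the minor obtained by deleting column $i$. Then $Mv(M)=0$. Moreover, if $z$ has entries in any module and $Mz=0$, then Cramer's rule gives
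\begin{equation}\label{EqCramer}
v_iz_j=v_jz_i\qquad\text{for all $i$ and $j$.}
\end{equation}
The canonical map $\Det^{-1}\RGamma(G_\Sigma,T_\Iw)\to H^1(G_\Sigma,T_\Iw)$ sends the basis given by \eqref{EqModel} to $v(M)$. It commutes with base change, and it is an isomorphism wherever $H^2$ vanishes.

\begin{Def}
A prime $\ell\notin\Sigma$ is \emph{admissible} if $\ell\equiv1\pmod p$ and $\Fr_\ell-1$ is invertible on $\Tbar$.
\end{Def}

For such a prime, $\Fr_\ell-1$ is invertible on all Tate twists of $T_\Iw$ and of its dual. So the Euler factor $\det(1-\Fr_\ell\mid T_\Iw(-1))$ is a unit, and the local cohomology of $T\otimes_AP$ at $\ell$ vanishes. By the localization sequence, inflation
\begin{equation}\label{EqInflation}
\RGamma(G_\Sigma,T\otimes_AP)\longrightarrow\RGamma(G_{\Sigma\cup L},T\otimes_AP)
\end{equation}
is an isomorphism for each finite set $L$ of admissible primes.

\begin{Def}
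Let $J$ be a finite $A$-module. A class in $H^1(G_\Sigma,(T\otimes_AJ)_\Iw)$ is a \emph{tame norm} if it lifts to $H^1(G_{\Sigma\cup L},(T\otimes_AJ)_\Iw[\Gamma_L])$ for each finite set $L$ of admissible primes lying outside some fixed finite set.
\end{Def}

\subsection{Review of Kato's Euler system}\label{SubKato}
\subsubsection{The zeta morphism of a newform}
Let $g$ be a newform of weight $k$ whose level has all its prime factors in $\Sigma$. Let $1\leq s\leq k-1$ and let $\psi$ be a Dirichlet character of $p$-power conductor. We call $(s,\psi)$ a \emph{point of $\Lambda$} if $\sigma_c\mapsto c^{s-k}\psi(c)^{-1}$ factors through $\Lambda$. For $\ell\neq p$, put
\[
\Eul_\ell(g)=\det\bigl(1-\Fr_\ell\mid(V_g(-1)_{I_\ell})_\Iw\bigr),\qquad
\Eul_\Sigma(g)=\prod_{\ell\in\Sigma\setminus\{p\}}\Eul_\ell(g).
\]
The value of $\Eul_\ell(g)$ at $(s,\psi)$ is the inverse of the local factor of $L(g^*,\psi,s)$ at $\ell$. For a character $\chi$ of $\Gamma_L$, there is a map
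\[
\per_{s,\psi\chi}:H^1(G_{\Sigma\cup L},V_{g,\Iw}[\Gamma_L])\longrightarrow V_g^\eps\otimes_E\C.
\]
To define it, twist by $\zp(k-s)$, project to a finite layer, and apply the dual exponential at $p$ and the operator $\sum_b\psi\chi(b)\sigma_b$. Then take the $\eps$-part of the complex period map and divide by $(2\pi i)^{k-s-1}$. This map is semilinear over $\Lambda$ for evaluation at $(s,\psi)$.

Let $\HH^i(V_g)$ be the \'etale cohomology of $V_{g,\Iw}$ over $\Z[1/p]$. The localization sequence and global duality show that $\HH^1(V_g)=H^1(G_\Sigma,V_{g,\Iw})$ and that
\begin{equation}\label{EqH2}
0\to\HH^2(V_g)\to H^2(G_\Sigma,V_{g,\Iw})\to\bigoplus_{\ell\in\Sigma\setminus\{p\}}H^2(\Q_\ell,V_{g,\Iw})\to0
\end{equation}
is exact. By local duality, the last term has characteristic ideal $(\Eul_\Sigma(g))$. The same holds for a lattice in $V_g$ with irreducible reduction.

\begin{Theo}[{\cite[Theorems 12.4, 12.5 and 13.5]{Kato}}]\label{TheoKato}\leavevmode
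\begin{enumerate}
\item Over $E\otimes\Lambda$, the module $\HH^1(V_g)$ is free of rank one and $\HH^2(V_g)$ is torsion.
\item There is a unique linear map $\z_g:V_g^\eps\to\HH^1(V_g)$ such that
\[
\per_{s,\psi}(\z_g(e))=L_{\{p\}}(g^*,\psi,s)\,e
\]
for all $e$ and all points $(s,\psi)$. For $s=k-1$, all but finitely many of these $L$-values are non-zero.
\item For each maximal ideal $\qid$ of $E\otimes\Lambda$,
\[
\length\HH^2(V_g)_\qid\leq\length(\HH^1(V_g)/\z_g)_\qid+\length H^2(\qp,V_{g,\Iw})_\qid.
\]
The last term vanishes if $V_g$ is potentially crystalline at $p$.
\end{enumerate}
\end{Theo}

Here $\HH^1/\z_g$ is the quotient by the submodule generated by the image of $\z_g$. Theorem \ref{TheoKato} concerns one form, with $p$ inverted. We do not use its integral refinement \cite[Theorem 12.5 (4)]{Kato}.

\subsubsection{The classes on the modular curve}
Fix an integer $c>1$, congruent to $1$ modulo $N$, and prime to $6$ and to $\Sigma$. Let $\alpha=(j,\xi)$ run through $\{1,\dots,k-1\}\times\mathrm{SL}_2(\Z)$. Let $L$ run through the finite sets of primes outside $\Sigma$ not dividing $c$. We use the following objects:
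\begin{itemize}
\item the Manin symbol $\delta_\alpha=\delta_{1,N}(k,j,\xi)\in V(N)$ of \cite[5.5]{Kato};
\item the class $\kappa_{\alpha,L}\in H^1(G_{\Sigma\cup L},V(N)_\Iw[\Gamma_L])$ given by the elements ${}_{c,c}z^{(p)}_{1,N,m}(k,k,j,\xi,\Sigma\cup L)$ of \cite[(8.1.2)]{Kato}, for $m=p^i\prod_{\ell\in L}\ell$ and $i\geq1$;
\item the element $\mu_\alpha=(c^2-c^{k+1-j}\sigma_c)(c^2-c^{j+1}\sigma_c)$ of $\Lambda[\Gamma_L]$.
\end{itemize}
The image of $\sigma_c$ in $\Lambda/p$ is not constant, so $\mu_\alpha$ is a unit of the local ring $\Lp[\Gamma_L]$.

\begin{Theo}[{\cite[Theorem 13.6, Proposition 8.10, Theorems 5.6 and 9.6]{Kato}}]\label{TheoES}
The $\delta_\alpha$ generate $V(N)$ over $\zp$. For each $G_\Q$-equivariant map $\pi:V(N)\to V_g$, the following hold.
\begin{enumerate}
\item If $L\subset L'$, the corestriction of $\kappa_{\alpha,L'}$ is $\prod_{\ell\in L'\setminus L}Q_\ell\cdot\kappa_{\alpha,L}$. Here $Q_\ell$ is a polynomial in $\sigma_\ell^{-1}$ whose coefficients are Hecke operators, and $\pi\circ Q_\ell=\det(1-\Fr_\ell\mid V_{g,\Iw}[\Gamma_L](-1))\cdot\pi$.
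\item If $(k-1,\psi)$ is a point of $\Lambda$ and $\chi$ is a character of $\Gamma_L$, then
\[
\per_{k-1,\psi\chi}(\pi\kappa_{\alpha,L})=\mu_\alpha(\psi\chi)\,L_{\Sigma\cup L}(g^*,\psi\chi,k-1)\,\pi(\delta_\alpha)^\eps,
\]
where $\mu_\alpha(\psi\chi)$ is the value at $(k-1,\psi)$ of the $\chi$-component of $\mu_\alpha$.
\end{enumerate}
\end{Theo}

The generation statement is due to Ash and Stevens. Kato states it at full level, and it descends to $Y_1(N)$ because trace maps are onto in top degree. He states the other two formulas on $Y_1(N)$. They pass through the degeneracy maps, and hence through every $\pi$ by linearity.

The next lemma is proved in the same way as \cite[Lemma 13.10]{Kato}.

\begin{Lem}\label{LemCompare}
Let $\pi:V(N)\to V_g$ be $G_\Q$-equivariant.
\begin{enumerate}
\item We have $\pi\kappa_{\alpha,\varnothing}=\mu_\alpha\Eul_\Sigma(g)\,\z_g(\pi(\delta_\alpha)^\eps)$.
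\item Let $\chi$ be a character of $\Gamma_L$, let $g'$ be the newform with $V_{g'}\simeq V_g\otimes\chi$, and let $e'$ be a basis of $V_{g'}^\eps$. The $\chi$-component of $\mu_\alpha^{-1}\pi\kappa_{\alpha,L}$ is a scalar multiple of $\Eul_{\Sigma\cup L}(g')\,\z_{g'}(e')$.
\end{enumerate}
\end{Lem}
\begin{proof}
By theorem \ref{TheoKato} (1) and (2) and Weierstrass preparation, an element of $\HH^1$ is determined by its images under almost all the maps $\per_{k-1,\psi}$. The two sides of (1) have the same images, which proves (1).

For (2), note that $D_{\mathrm{dR}}(V_{g'})=D_{\mathrm{dR}}(V_g)\otimes D_{\mathrm{dR}}(\chi)$, and that the $\eps$-part of each complex period map is an isomorphism between two lines. So $\per_{k-1,\psi\chi}$ for $g$ is the $\chi$-component followed by $\per_{k-1,\psi}$ for $g'$, up to a non-zero constant independent of $\psi$. Since $L_{\Sigma\cup L}(g'^*,\psi,s)=L_{\Sigma\cup L}(g^*,\psi\chi,s)$, the images of the two classes are in a ratio independent of $\psi$.
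\end{proof}

\subsection{The ETNC with coefficients in the Hecke algebra}\label{SubZeta}
For a family $(A,T)$, define $\Delta(T)$ as in subsection \ref{SubMain}. Suppose that the family is modular. Then $A[1/p]$ is a product of fields, and $T[1/p]$ is a product of representations $V_g$. By theorem \ref{TheoKato} (1), the canonical map of subsection \ref{SubDet} identifies
\[
\Delta(T)\otimes_\Lambda\Qcal=\prod_g\Hom(V_g^\eps,\HH^1(V_g))\otimes_\Lambda\Qcal.
\]

\begin{Def}
The \emph{zeta element} $\z(T)\in\Delta(T)\otimes_\Lambda\Qcal$ is $(\Eul_\Sigma(g)\,\z_g)_g$. Given a basis $e$ of $T^\eps$ and a minimal model $M$, we define $a(T)\in A\otimes\Qcal$ by
\[
\z(T)(e)=a(T)\,v(M).
\]
\end{Def}

By Schur's lemma, $\z(T)$ does not depend on how the factors of $T[1/p]$ are identified with the $V_g$. It is a basis because no $\z_g$ is zero. The element $a(T)$ is well defined up to $A_\Iw^\times$, and both $\z(T)$ and $a(T)$ commute with base change of modular families.

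The period morphism of theorem \ref{TheoMain} (1) is defined as follows. Take the component at $g$, compose it with $\per_{s,\psi}$ to get an endomorphism of the line $V_g^\eps\otimes_E\C$, and divide this scalar by the value of $\Eul_\Sigma(g)$ at $(s,\psi)$. That value is non-zero when the conductor of $\psi$ is large. By theorem \ref{TheoKato} (2), the image of $\z(T)$ is $L_{\{p\}}(g^*,\psi,s)$. It remains to prove theorem \ref{TheoMain} (2), which says that $a(T)\in\Sat\otimes\Lambda$.

Suppose that $A=\Ocal$, so that $T$ is a lattice in one $V_g$. At each height one prime of $\Ocal_\Iw$, the Smith normal form of $M$ shows that $H^1/v(M)$ and $H^2(G_\Sigma,T_\Iw)$ have the same length. With \eqref{EqH2}, this gives an equality of fractional ideals
\begin{equation}\label{EqChar}
(a(T))=\carac(\HH^1(T)/\z_g(e))\cdot\carac(\HH^2(T))^{-1}.
\end{equation}
Until we know that $\z_g(e)$ is integral, the first factor is to be read as a generalized index.

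\section{Proofs of the main results}
\subsection{A lemma about generic matrices}
\begin{Lem}\label{LemCramer}
Let $B$ be a local noetherian ring with residue field $K$, and let $P$ be a finite $B$-module. Let $M$ be an $n\times(n+1)$ matrix over $B[[Y_1,\dots,Y_r]]$, with reduction $\overline M$ over $K[[Y_1,\dots,Y_r]]$. Assume that the maps
\[
\frac{\partial\overline M}{\partial Y_i}(0):\ \ker\overline M(0)\longrightarrow\coker\overline M(0)
\]
span the space of all $K$-linear maps. If $z\in P[[Y_1,\dots,Y_r]]^{n+1}$ satisfies $Mz=0$, then $z(0)=v(M(0))\,b$ for some $b\in P$.
\end{Lem}
\begin{proof}
Row and column operations over $B[[Y]]$ affect neither the hypothesis nor the conclusion. After splitting off an identity block, we may assume that $\overline M(0)=0$. If now $n=0$, then $v(M)=(1)$ and we are done. Let $n\geq1$.

The linear terms of $\overline M$ now span all $n\times(n+1)$ matrices. So we can substitute for the $Y_i$ linear forms in two variables $t_1,t_2$, with coefficients in $B$, in such a way that
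\[
\overline M\equiv t_1\,(1_n\mid0)+t_2\,(0\mid1_n)\pmod{(t_1,t_2)^2}.
\]
This does not change $M(0)$ or $z(0)$. The reductions of $v_0$ and $v_n$ have initial forms $t_2^n$ and $\pm t_1^n$. They are therefore coprime, and form a regular sequence in $K[[t_1,t_2]]$.

Put $B'=B[[t_1,t_2]]$. By the local criterion of flatness \cite[Corollary to Theorem 22.5]{Mat}, the sequence $(v_0,v_n)$ is regular in $B'$, and $B'/(v_0)$ and $B'/(v_0,v_n)$ are flat over $B$. Hence the sequence is also regular on $P'=P\otimes_BB'=P[[t_1,t_2]]$.

By \eqref{EqCramer}, $v_nz_0=v_0z_n$, so $z_0=v_0b$ for some $b\in P'$. By \eqref{EqCramer} again, $v_0(z_i-v_ib)=0$ for all $i$. So $z=v(M)b$. Now set $t_1=t_2=0$.
\end{proof}

\subsection{The choice of auxiliary primes}
Let $(A,T)$ be a family. Put $\Omega=\F\otimes\Lambda\simeq\F[[X]]$ and let $K$ be its field of fractions. Put
\[
W=\Tbar_\Iw,\qquad W^*=\Hom_\Omega(W,\Omega(1)),\qquad \mathcal H^i=H^i(G_\Sigma,W)\otimes_\Omega K.
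\]
Let $G_\infty\subset G_\Sigma$ be the subgroup fixing $\mu_{p^\infty}$. Let $U\subset G_\infty$ be the kernel of its action on $\Tbar$. Let $\Acal$ be the set of $\tau\in G_\infty$ such that $\tau-1$ is invertible on $\Tbar$. It is a union of cosets of $U$.

\begin{Lem}\label{LemA}
The set $\Acal$ is not empty.
\end{Lem}
\begin{proof}
Otherwise $\Tbar$ and $1\oplus\det\Tbar$ have the same characteristic polynomials on $G_\infty$. As $G_\infty$ is normal, it acts semisimply on $\Tbar$, so it fixes a non-zero vector by the Brauer--Nesbitt theorem. Its invariants are stable under $G_\Sigma$, so it acts trivially. Then $G_\Sigma$ acts through an abelian quotient, which contradicts absolute irreducibility.
\end{proof}

If $\ell$ is admissible and $\chi:\Gamma_{\{\ell\}}\to\F_p$ is a homomorphism, then cup product with $\chi$ defines a map $\mathcal H^1\to\mathcal H^2$, by \eqref{EqInflation}.

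\begin{Prop}\label{PropPrimes}
There are maps $\beta_1,\dots,\beta_r$ spanning $\Hom_K(\mathcal H^1,\mathcal H^2)$ with the following property. For each $m\geq1$, one can choose distinct admissible primes $\ell_{1,m},\dots,\ell_{r,m}$, congruent to $1$ modulo $p^m$ and outside any given finite set, and surjections $\chi_{i,m}:\Gamma_{\{\ell_{i,m}\}}\to\F_p$, such that cup product with $\chi_{i,m}$ tends $X$-adically to $\beta_i$ as $m\to\infty$.
\end{Prop}
\begin{proof}
\emph{Duality.} Let $\mathcal Y\subset H^1(G_\Sigma,W^*)$ be the module of classes which are trivial at every $w\in\Sigma$. No prime splits completely in the cyclotomic $\zp$-extension, so $H^0(\Q_w,W^*)=0$. Hence $\mathcal Y$ is the first cohomology group with compact support at all of $\Sigma$. Poitou--Tate duality \cite[Section 5.4]{Nek} gives a perfect pairing between $\mathcal H^2$ and $\mathcal Y\otimes_\Omega K$.

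This pairing has the following description. Given cocycles $b$ and $y$, write $y=d\eta_w$ on $G_{\Q_w}$, and write $b\cup y=d\varphi$ on $G_\Sigma$. Then
\[
(b,y)=\sum_{w\in\Sigma}\inv_w(b\cup\eta_w-\varphi).
\]
It does not change when an admissible prime is added to $\Sigma$.

\emph{A formula for the cup product.} Let $x$ and $y$ be cocycles with classes in $H^1(G_\Sigma,W)$ and $\mathcal Y$. The class of $x\cup y$ is locally trivial, and $H^2(G_\Sigma,\mu_p)$ injects into the sum of the Brauer groups of the $\Q_w$. So $x\cup y=d\omega$ for a continuous cochain $\omega:G_\Sigma\to\Omega(1)$. Then $\nu_w=\omega+x\cup\eta_w$ is a local cocycle, with a class in
\[
H^1(\Q_w,\Omega(1))=\Q_w^\times\otimes_\Z\Omega.
\]
After adding to $\omega$ a Kummer cocycle from $\Z[1/\Sigma]^\times\otimes_\Z\Omega$, we may assume that $\nu_w$ has valuation zero for all $w\in\Sigma$.

Let $\ell$ be admissible and let $\chi:\Gamma_{\{\ell\}}\to\F_p$ be onto. We compute $(\chi\cup x,y)$ over $\Sigma\cup\{\ell\}$, with $\varphi=-\chi\cup\omega$ and $\eta_\ell=(\Fr_\ell-1)^{-1}y(\Fr_\ell)$. The result is $\sum_w\inv_w(\chi\cup\nu_w)$. The terms with $w\in\Sigma$ vanish, because an unramified character pairs trivially with units. At $\ell$, the cocycle $\nu_\ell$ is an unramified homomorphism and $\chi$ is ramified. Fix a generator of $\mu_p$. By local class field theory, we can rescale $\chi$, independently of $x$ and $y$, so that the term at $\ell$ is $\nu_\ell(\Fr_\ell)$. Thus
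\begin{equation}\label{EqFrob}
(\chi\cup x,y)=h(\Fr_\ell),\qquad\text{where}\quad h(\tau)=\omega(\tau)+\langle x(\tau),\tau(\tau-1)^{-1}y(\tau)\rangle.
\end{equation}
The function $h$ does not depend on $\ell$, and it is continuous near $\Acal$.

By Chebotarev's theorem, each $\tau\in\Acal$ is a limit of Frobenius elements at admissible primes tending to infinity. These primes tend $p$-adically to $1$, because $\tau\in G_\infty$. By \eqref{EqFrob}, the corresponding cup products tend to a map $\beta_\tau$ such that $(\beta_\tau x,y)=h(\tau)$. It remains to show that the $\beta_\tau$ span $\Hom_K(\mathcal H^1,\mathcal H^2)$.

\emph{Commutators.} Let $\tau\in\Acal$ and $u,u'\in U$. The elements $uu'\tau$ and $u'u\tau$ of $\Acal$ act in the same way on $W^*$, and each of $x$ and $y$ takes the same value on them. On $G_\infty$, the equation $d\omega=x\cup y$ reads
\[
\omega(\sigma\sigma')=\omega(\sigma)+\omega(\sigma')-\langle x(\sigma),\sigma y(\sigma')\rangle.
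\]
It follows that
\begin{equation}\label{EqComm}
h(uu'\tau)-h(u'u\tau)=\langle x(u'),y(u)\rangle-\langle x(u),y(u')\rangle.
\end{equation}

Write $W_K$ and $W_K^*$ for the extensions of scalars to $K$. Choose cocycles $(x_i)$ and $(y_j)$ which give bases of $\mathcal H^1$ and $\mathcal Y\otimes_\Omega K$. We claim that the vectors $((x_i(u))_i,(y_j(u))_j)$, for $u\in U$, span $\bigoplus_iW_K\oplus\bigoplus_jW_K^*$.

Choose $\gamma\in G_\Sigma$ acting trivially on $\Tbar$ and $\mu_p$, but not on $\mu_{p^\infty}$. It is central in $G_\Sigma/U$. It acts on $W$ and $W^*$ by scalars $t$ and $t^{-1}$, with $t$ of infinite order. Hence the absolutely irreducible representations $W_K$ and $W_K^*$ are not isomorphic, and $t-1$ kills $H^1(G_\Sigma/U,W)$ and $H^1(G_\Sigma/U,W^*)$.

The span in the claim is stable under $G_\Sigma$. If it were proper, a non-zero equivariant map to $W_K$ or to $W_K^*$ would kill it. By Schur's lemma, a non-trivial linear combination of the $x_i$, or of the $y_j$, would then vanish on $U$. Its class would be inflated from $G_\Sigma/U$, hence zero over $K$. This contradiction proves the claim.

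The right-hand side of \eqref{EqComm} is bilinear in the vectors attached to $u$ and $u'$. So the span of the matrices $((\beta_\tau x_i,y_j))_{i,j}$ contains $(\langle w_i,w_j^*\rangle)_{i,j}$ for arbitrary $w_i\in W_K$ and $w_j^*\in W_K^*$. It therefore contains every matrix with a single non-zero entry.
\end{proof}

\subsection{Tame norms are multiples of the determinant}
\begin{Theo}\label{TheoNorm}
Let $(A,T)$ be a family with minimal model $M$, and let $J$ be a finite $A$-module. Let $B$ be the localization of $A_\Iw$ at the prime $\mgot A_\Iw$. If $z\in H^1(G_\Sigma,(T\otimes_AJ)_\Iw)$ is a tame norm, then, over $B$,
\[
z=v(M)\,b\qquad\text{for some }b\in J\otimes_AB.
\]
\end{Theo}
When $A$ is finite over $\zp$, we have $J\otimes_AB=J\otimes\Lp$.
\begin{proof}
Let $L_m=\{\ell_{1,m},\dots,\ell_{r,m}\}$ be given by proposition \ref{PropPrimes}. Lift each $\chi_{i,m}$ to a surjection onto $\Z/p^m$. This gives a quotient $\Gamma_m=(\Z/p^m)^r$ of $\Gamma_{L_m}$, and
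\[
A_\Iw[\Gamma_m]=A_\Iw[[Y_1,\dots,Y_r]]/\mathfrak b_m,\qquad\mathfrak b_m=\bigl((1+Y_i)^{p^m}-1\bigr)_{1\leq i\leq r}.
\]
Take a minimal model of $\RGamma(G_{\Sigma\cup L_m},T_\Iw[\Gamma_m])$. By \eqref{EqInflation}, its specialization at $Y=0$ is a minimal model of $\RGamma(G_\Sigma,T_\Iw)$, and we choose bases so that this specialization is $M$. Lift the matrix of the model to a matrix $M_m$ over $A_\Iw[[Y]]$. Since $z$ is a tame norm, there is a vector $z_m\in J_\Iw[[Y]]^{n+1}$ such that
\[
M_m(0)=M,\qquad z_m(0)=z,\qquad M_mz_m\equiv0\pmod{\mathfrak b_m}.
\]

A bar will denote reduction modulo $\mgot$. Over $K$, the kernel and cokernel of $\overline M$ are $\mathcal H^1$ and $\mathcal H^2$. The module $W[Y]/(Y)^2$ is a quotient of $T_\Iw[\Gamma_m]$, on which $\sigma$ acts by $\sigma\otimes(1-\sum_i\chi_{i,m}(\sigma)Y_i)$. Compute the connecting map of
\[
0\to\bigoplus_iWY_i\to W[Y]/(Y)^2\to W\to0
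\]
once with cochains and once with $M_m$. This shows that $(\partial\overline M_m/\partial Y_i)(0)$ induces cup product with $\chi_{i,m}$ from $\mathcal H^1$ to $\mathcal H^2$, up to a fixed sign.

The modules $A_\Iw[[Y]]$ and $J_\Iw[[Y]]$ are compact, so a subsequence of $(M_m,z_m)$ tends to a limit $(M_\infty,z_\infty)$. The ideals $\mathfrak b_m$ tend to zero, so
\[
M_\infty(0)=M,\qquad z_\infty(0)=z,\qquad M_\infty z_\infty=0.
\]
The derivatives of $\overline M_\infty$ at $0$ induce the maps $\pm\beta_i$, which span $\Hom_K(\mathcal H^1,\mathcal H^2)$. The residue field of $B$ is $K$, so lemma \ref{LemCramer} applies with $P=J\otimes_AB$.
\end{proof}

\subsection{Classical Iwasawa theory and trivial zeros}
\begin{Prop}\label{PropOneForm}
If $(A,T)$ is a modular family, then $a(T)\in A\otimes\Lambda[1/p]$.
\end{Prop}
\begin{proof}
As $A[1/p]$ is a product of fields, we may assume that $A=\Ocal$ and that $T$ is a lattice in $V_g$. We take $N$ divisible by the level of $g$. If $H^2(\qp,V_{g,\Iw})=0$, the assertion follows from \eqref{EqChar} and theorem \ref{TheoKato} (3).

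Suppose that $H^2(\qp,V_{g,\Iw})\neq0$. By local duality, $V_g|_{G_{\qp}}$ has over $\Qbar_p$ a one-dimensional quotient $\theta$ which is trivial on $G_{\qp(\mu_{p^\infty})}$. By theorem \ref{TheoKato} (3), $V_g$ is not potentially crystalline, so it is not a sum of two de Rham characters. Thus $\theta$ is its only one-dimensional quotient. Let $\chi$ be a Dirichlet character unramified at $p$ with $\chi(p)\neq1$. As $\qp(\mu_{p^\infty})$ is totally ramified, $\theta\chi$ is non-trivial on $G_{\qp(\mu_{p^\infty})}$. Therefore \emph{the proposition holds for $T\otimes\chi$}.

Choose $\pi:V(N)\to T$ and $\alpha$ such that $\pi(\delta_\alpha)^\eps=te$ with $t\in\Ocal$ non-zero. Let $q\nmid c$ be admissible and put $\Gamma=\Gamma_{\{q\}}$. Consider the family $(\Ocal[\Gamma],T[\Gamma])$ over $\Sigma\cup\{q\}$, with a minimal model $M_q$ lifting $M$. Euler factors at admissible primes are units, so $\pi\kappa_{\alpha,\{q\}}$ is a tame norm by theorem \ref{TheoES} (1). By theorem \ref{TheoNorm},
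\[
\mu_\alpha^{-1}\pi\kappa_{\alpha,\{q\}}=b\,v(M_q)\qquad\text{with }b\in\Ocal[\Gamma]\otimes\Lp.
\]
By theorem \ref{TheoES} (1) and lemma \ref{LemCompare}, the augmentation of $b$ is $t\Eul_q(g)\,a(T)$, and the $\chi$-component of $b$ is a scalar multiple of $a(T\otimes\chi)$.

Let $[p]$ be the class of $p$ in $\Gamma$. Every $\chi$-component of $(1-[p])b$ lies in $\Qbar_p\otimes\Lambda$: it is zero if $\chi(p)=1$, and we have just treated the other case. So $(1-[p])b$ has coefficients both in $\Ocal\otimes\Lambda[1/p]$ and in $\Ocal\otimes\Lp$, hence in $\Ocal_\Iw$. This means that the coefficients of $b$ are constant modulo $\Ocal_\Iw$ on each coset of $\langle[p]\rangle$. Add them up, and recall that $\Eul_q(g)$ is a unit. If $p^m$ divides the order of $[p]$, we obtain
\begin{equation}\label{EqApprox}
t\,a(T)\in\Ocal_\Iw+p^m(\Ocal\otimes\Lp).
\end{equation}

Such a prime $q$ exists for every $m$. Indeed, the Kummer homomorphism $G_\infty\to\zp(1)$ attached to $p$ is non-zero, because $\Q(p^{1/p})$ is not abelian over $\Q$. It is therefore non-zero on the open subgroup $U$. So, by lemma \ref{LemA}, some $\tau\in\Acal$ moves $p^{1/p^i}$ for some $i$. Choose $q$ such that $\Fr_q$ agrees with $\tau$ on $\Tbar$ and on $\Q(\mu_{p^{m+i}},p^{1/p^i})$. Then $q$ is admissible, $p^{m+i}$ divides $q-1$, and $p$ is not a $p^i$-th power modulo $q$. So $p^m$ divides the order of $[p]$.

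Write $t\,a(T)=x/D$ with $x\in\Ocal_\Iw$ and $D\in\Lambda\setminus p\Lambda$. By \eqref{EqApprox}, $x$ lies in $(D,p^m)\Ocal_\Iw$ for all $m$. By Krull's intersection theorem, $D$ divides $x$.
\end{proof}

\subsection{Proof of theorem \ref{TheoMain} and corollary \ref{CorMain}}
\begin{proof}[Proof of theorem \ref{TheoMain}]
By subsection \ref{SubZeta}, it remains to show that $a=a(T)$ lies in $\Sat\otimes\Lambda$. Let
\[
\pi:V(N)\longrightarrow H=T\otimes_{\Hecke}J
\]
be the projection, and write $\pi(\delta_\alpha)^\eps=e\otimes w_\alpha$. By theorem \ref{TheoES}, the $w_\alpha$ generate $J$.

The $\Hecke$-linear maps from $J$ to the field factors of $\Hecke[1/p]$ decompose $H[1/p]$ as a sum of representations $V_g$. Apply theorem \ref{TheoES} (1) and lemma \ref{LemCompare} (1) to each summand. The first shows that $Q_\ell$ acts on the torsion-free module $H_\Iw$ as $\det(1-\Fr_\ell\mid T_\Iw(-1))$. This is a unit of $R$ when $\ell$ is admissible, so $\pi\kappa_{\alpha,\varnothing}$ is a tame norm. The second shows that
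\[
\pi\kappa_{\alpha,\varnothing}=v(M)\,\mu_\alpha\,a\,w_\alpha\qquad\text{in }(J\otimes\Qcal)^{n+1}.
\]
The entries of $v(M)$ generate the unit ideal of $\Hecke\otimes\Qcal$, because $H^2$ is torsion. Also $\mu_\alpha$ is a unit of $\Lp$. Theorem \ref{TheoNorm} therefore gives $aw_\alpha\in J\otimes\Lp$ for all $\alpha$.

So, in a $\zp$-basis of $J$, the matrix of $a$ has entries in $\Lp$. By proposition \ref{PropOneForm} it has entries in $\Lambda[1/p]$, hence in $\Lambda$. As $\Sat$ is a $\zp$-direct summand of $\End_{\zp}J$,
\[
a\in(\Sat\otimes\Qcal)\cap(\End_{\zp}(J)\otimes\Lambda)=\Sat\otimes\Lambda.
\]
If $H$ is free over $\Hecke$, then $\Sat=\Hecke$.
\end{proof}

\begin{proof}[Proof of corollary \ref{CorMain}]
The order $\Sat$ maps into $\Ocal_g$, so the image of $a$ is in $\Ocal_g\otimes\Lambda$. By \eqref{EqChar}, this gives both the integrality of $\z_g(e)$ and the divisibility. If $H$ is free, then $a\in R$. The map $R\to\Ocal_g\otimes\Lambda$ is local, so $a$ is a unit as soon as one of its images is.
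\end{proof}

\begin{Rem}\label{RemNakamura}
For any modular family, theorem \ref{TheoNorm} with $J=A$ and proposition \ref{PropOneForm} give $\z(T)\in\Delta(T)$ as soon as $\z(T)(e)$ is itself a tame norm. Nakamura \cite[Theorem 1.1]{Nak} constructs an Euler system over the universal deformation ring whose first class specializes to it. He assumes that $p\geq5$, that $\bar\rho|_{G_{\Q(\mu_p)}}$ is absolutely irreducible, and that $\bar\rho|_{G_{\qp}}$ has only scalar endomorphisms and is not an extension of two characters whose ratio is $1$ or $\bar\chi_{\mathrm{cyc}}^{\pm1}$. Under these hypotheses, one can therefore replace $\Sat$ by $\Hecke$ even if $H$ is not free. This is not used elsewhere.
\end{Rem}

\subsection{Proof of theorem \ref{TheoVariants}}\label{SubVariants}
\subsubsection{Hida families}
Let $\Hecke_\infty$ be a local factor of the reduced ordinary Hecke algebra of level $Np^\infty$. Assume that the corresponding ordinary cohomology $T_\infty$ is free of rank two over it. By Hida's control theorem \cite{Hida}, $(\Hecke_\infty,T_\infty)$ is the inverse limit of its quotients $(\Hecke_i,T_i)$. Here $T_i=T_\infty\otimes_{\Hecke_\infty}\Hecke_i$ is the ordinary cohomology of weight $k$ and level $Np^i$, and $\Hecke_i$ is the Hecke algebra acting on it.

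Theorem \ref{TheoMain} gives $\z(T_i)\in\Delta(T_i)$ for all $i$. These elements are compatible, because $\z$ commutes with base change. They define
\[
\z(T_\infty)\in\varprojlim_i\Delta(T_i)=\Delta(T_\infty),
\]
which is the required inclusion. The points of weight $k$ are Zariski dense in the spectrum of $\Hecke_\infty$. So $\z(T_\infty)$ is the only element, even with denominators, which interpolates the $\Eul_\Sigma(g)\z_g$ at these points.

In the rest of the proof, $(A,T)$ is either $(\Hecke,T)$ or $(\Hecke_\infty,T_\infty)$. We compare lines after extension of scalars to the total ring of fractions of $A_\Iw$.

\subsubsection{Compact support outside $p$}
Define $\Delta_c(T)$ like $\Delta(T)$, using the complex
\[
\mathrm{Cone}\Bigl(\RGamma(G_\Sigma,T_\Iw)\to\bigoplus_{\ell\in\Sigma\setminus\{p\}}\RGamma(\Q_\ell,T_\Iw)\Bigr)[-1].
\]
The Euler factors which belong to this complex are $\Eul'_\ell(g)=\det(1-\Fr_\ell\mid V_{g,\Iw}^{I_\ell})$. Its zeta element $\z_c(T)$ is the one which interpolates the $\Eul'_\Sigma(g)\z_g$.

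Let $T'\subset T_\Iw$ be the invariants of the prime-to-$p$ part of $I_\ell$. This is a free direct summand. If $\iota$ generates the remaining quotient $\zp(1)$ of $I_\ell$, then $\RGamma(I_\ell,T_\Iw)$ is the complex $\iota-1:T'\to T'$. Frobenius acts on this complex. Let $d_\ell^0$ and $d_\ell^1$ be the determinants of $1-\Fr_\ell$ on its two terms. They are polynomials in $\sigma_\ell^{-1}$ with constant term $1$, so they are non-zero modulo $\mgot$ and are not zero-divisors. Hence $\Det^{-1}\RGamma(\Q_\ell,T_\Iw)$ is the fractional ideal generated by $d_\ell^1/d_\ell^0$, and
\[
\Delta_c(T)=u\,\Delta(T),\qquad u=\prod_{\ell\in\Sigma\setminus\{p\}}d_\ell^0/d_\ell^1.
\]
At a newform $g$, the ratio $d_\ell^0/d_\ell^1$ can be computed on the cohomology groups $V_g^{I_\ell}$ and $V_g(-1)_{I_\ell}$ of inertia. It is $\Eul'_\ell(g)/\Eul_\ell(g)$. So $\z_c(T)=u\,\z(T)$, and this belongs to $\Delta_c(T)$.

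\subsubsection{Irreducible components}
Let $A\to A(\aid)$ be a finite map to a local domain, whose kernel is a minimal prime $\aid$. The case considered in \cite{Fou14} is that of a component of the new Hecke algebra. Put $T(\aid)=T\otimes_AA(\aid)$, and define $\Eul'_\Sigma(\aid)$ as above over the field of fractions of $A(\aid)$. The primitive fundamental line, called refined in \cite{Fou14}, is obtained from $\Delta_c$ by restoring the determinants of the unramified local complexes. It is
\[
\Delta(\aid)=\Eul'_\Sigma(\aid)^{-1}\Delta_c(T(\aid)).
\]
By base change, $\Delta_c(T(\aid))$ contains the image of $\z_c(T)$. So $\Delta(\aid)$ contains
\[
\z(\aid)=\Eul'_\Sigma(\aid)^{-1}\z_c(T).
\]
Outside a proper closed subset, the inertia invariants commute with specialization. Thus $\z(\aid)$ specializes to $\z_g$ on a Zariski dense set of points $g$ of weight $k$, which identifies it with the primitive zeta element. This proves theorem \ref{TheoVariants}.\qed

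\begin{thebibliography}{Fou25}
\bibitem[BB]{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v r--Selmer complexes}, arXiv:2509.13894.

\bibitem[BSS]{BSS} D.~Burns, R.~Sakamoto and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems, II}, arXiv:1805.08448.

\bibitem[Car]{Carayol} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994), 213--237.

\bibitem[CW]{CW} P.~Colmez and S.~Wang, \emph{Une factorisation de la cohomologie compl\'et\'ee et du syst\`eme de Beilinson-Kato}, arXiv:2104.09200.

\bibitem[Dia]{Diamond} F.~Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent. Math. \textbf{128} (1997), 379--391.

\bibitem[FW]{FW} Y.~Fan and X.~Wan, preprint on the main conjecture for ordinary elliptic curves with irreducible $p$-torsion (2026); see \cite[Section 1.7]{Xu}.

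\bibitem[Fou14]{Fou14} O.~Fouquet, \emph{The Equivariant Tamagawa Number Conjecture for modular motives with coefficients in the Hecke algebra}, arXiv:1401.1715.

\bibitem[Fou16]{Fou16} O.~Fouquet, \emph{The Equivariant Tamagawa Number Conjecture for modular motives with coefficients in Hecke algebras}, arXiv:1604.06411.

\bibitem[Fou25]{Fou25} O.~Fouquet, \emph{The Equivariant Tamagawa Number Conjectures for modular motives with coefficients in Hecke algebras}, arXiv:2501.07105.

\bibitem[FK06]{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2 \textbf{219} (2006), 1--85.

\bibitem[FK24]{FKS} T.~Fukaya and K.~Kato, \emph{On conjectures of Sharifi}, Kyoto J. Math. \textbf{64} (2024).

\bibitem[Hid]{Hida} H.~Hida, \emph{Galois representations into $\mathrm{GL}_2(\zp[[X]])$ attached to ordinary cusp forms}, Invent. Math. \textbf{85} (1986), 545--613.

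\bibitem[Kat]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Nak]{Nak} K.~Nakamura, \emph{Zeta morphisms for rank two universal deformations}, Invent. Math. \textbf{234} (2023); arXiv:2006.13647.

\bibitem[Nek]{Nek} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Ope]{OpenAI} OpenAI, manuscript on the Birch--Swinnerton-Dyer formula in Selmer corank at most one (October 2026), \texttt{github.com/openai/math}; see \cite[Section 1.7]{Xu}.

\bibitem[SK]{SK} R.~Sakamoto and M.~Kurihara, \emph{Rigidity of Euler systems}, arXiv:2612.45767.

\bibitem[TW]{TW} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995), 553--572.

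\bibitem[Wil]{Wiles} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\bibitem[Xu]{Xu} R.~Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.
\end{thebibliography}
\end{document}
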